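\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Optimal Lower Bounds for the Bergsma--Dassios Sign Covariance of
Arbitrary Real-Valued Bivariate Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bergsma--Dassios sign covariance $\tau^*$ vanishes only under
independence because it dominates a multiple of the
Blum--Kiefer--Rosenblatt functional $\cB$. For arbitrary laws, the multiple
$2$ was obtained by Gr\"unewald and Huang and raised to $8/3$ by Bergsma and
Dassios. We prove that $\tau^*\ge4\cB$ for every real bivariate law and that
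$4$ is optimal. More generally, we find all $\alpha,\beta\ge0$ for which
$\tau^*\ge\alpha\cH+\beta\cB$, where $\cH$ is Hoeffding's functional. The
condition is $\alpha+\beta\le4$ for arbitrary laws, $\alpha+\beta\le12$ when
one margin is continuous, and $\alpha\le12$, $\beta\le24$ when both are. The
proof rests on a concavity property of quartet covariance, valid on all
finite trees. As a combinatorial by-product, two binary phylogenetic trees on
$n$ taxa have quartet distance at most
$\frac23\binom n4+\binom n3-\gamma n^2\log n$ for large $n$, with an absolute
constant $\gamma>0$.
\end{abstract}

\section{Introduction}

A rank measure of dependence is most useful when its size controls the
distance of a joint law from the product of its margins. Let $(X,Y)$ be a
real random vector with marginal distribution functions $F$ and $G$, and put
$\Delta(x,y):=P(X\le x,Y\le y)-F(x)G(y)$. The two classical distances are
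\[
 \cH:=\E\,\Delta(X,Y)^2,\qquad
 \cB:=\iint\Delta(x,y)^2\,dF(x)\,dG(y),
\]
due to Hoeffding~\cite{Hoeffding} and to Blum, Kiefer, and
Rosenblatt~\cite{BKR}. The sign covariance $\tau^*$ of Bergsma and
Dassios~\cite{BD14} is computed from only four observations. When both
margins are continuous,
\begin{equation}\label{eq:classical}
 \tau^*=12\cH+24\cB .
\end{equation}
This identity goes back to Yanagimoto~\cite{Yanagimoto}; see Drton, Han, and
Shi~\cite[Eq.~(6.1)]{DHS} and \cite[Remark~1]{SDH}. It can fail in the
presence of ties, and it remained a conjecture until 2026 that $\tau^*=0$
implies independence for every law. Gr\"unewald and Huang~\cite{GH} proved
the conjecture by deriving $\tau^*\ge2\cB$ from a sum-of-squares formula for
the quartet covariance of two trees. Bergsma and Dassios~\cite{BD26} gave
another proof, through a version of \eqref{eq:classical} adapted to ties.
Write $\cH_\Sigma$ and $\cB_\Sigma$ for the functionals obtained from $\cH$
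and $\cB$ on replacing $\Delta(x,y)^2$ by
\[
 \Delta(x,y)^2+\Delta(x-,y)^2+\Delta(x,y-)^2+\Delta(x-,y-)^2 .
\]
The results of \cite{BD26} give
\begin{equation}\label{eq:BD}
 \tau^*\ge\tfrac43\cH_\Sigma+\tfrac83\cB_\Sigma,
\end{equation}
and hence $\tau^*\ge\frac83\cB$. That paper leaves open whether $8/3$ is best
possible.

\medskip
\noindent\textbf{Main statistical result.}
Theorem~\ref{thm:main} shows that every real bivariate law satisfies
\[
 \tau^*\ge4\cB_\Sigma\ge4\cB,\qquad \tau^*\ge4\cH,\qquad
 \tau^*\ge2\cH_\Sigma+2\cB_\Sigma,
\]
and it identifies the cases of equality in $\tau^*\ge4\cB_\Sigma$.
Inequality \eqref{eq:BD} is a convex combination of the first and last of
these bounds. Theorem~\ref{thm:optimal} then determines all valid
inequalities $\tau^*\ge\alpha\cH+\beta\cB$ with $\alpha,\beta\ge0$:
\[
\begin{array}{l|c|c}
 \text{class of laws}&\text{valid exactly when}&
 \text{best $\beta$ in }\tau^*\ge\beta\cB\\ \hline
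 \text{arbitrary}&\alpha+\beta\le4&4\\
 \text{at least one continuous margin}&\alpha+\beta\le12&12\\
 \text{two continuous margins}&\alpha\le12,\ \beta\le24&24
\end{array}
\]
In the last row, only the necessity of $\alpha\le12$ is new.

The proof starts from the inclusion--exclusion formula of \cite{GH}, which
writes $\tau^*$ as a signed sum of values of a biquadratic form $k$ on
measures. We observe that $k(\rho,w)$ is concave in the probability measure
$\rho$ whenever $w$ has total mass zero. Concavity lets each negative term in
the signed sum be absorbed by its two neighbouring positive terms. The part
left over already yields the optimal constant. Quantisation carries the
finite inequalities to arbitrary laws.

Since the finite argument works on any pair of trees, it also bears on the
quartet distance $d_Q$ between binary phylogenetic trees on $n$ taxa. Bandelt
and Dress~\cite{BandeltDress} conjectured that its maximum is
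$(\frac23+o(1))\binom n4$. After the upper bound $(0.69+o(1))\binom n4$ of
\cite{ANS}, this was proved by Pachter~\cite{Pachter} and in \cite{GH}, where
the bound is $\frac23\binom n4+\binom n3+\frac16\binom n2$.
Corollary~\ref{cor:quartet} lowers that bound by a term of order $n^2\log n$.
It is not needed for the statistical results.

Section~\ref{sec:framework} defines the form $k$ and establishes its
properties. Section~\ref{sec:identity} proves the concavity identity, the
resulting finite inequalities, and the quartet-distance bound.
Section~\ref{sec:statistics} treats arbitrary real laws and proves
optimality.

\section{Trees, quartet covariance and a biquadratic form}
\label{sec:framework}

Let $T$ be a finite tree with vertex set $V$. A \emph{branch at $v$} is the
vertex set of a component of $T-v$. A \emph{cut} is the unordered pair
$\{A,V\setminus A\}$ of components left by deleting an edge. Its two sides
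are branches at the two ends of that edge, and every branch is a side of
exactly one cut. A \emph{gap at $v$} is an unordered pair of distinct
branches at $v$. These two names are used for paths in \cite{BD26}. Put
$\varepsilon(A,B)=1$ for a cut and $\varepsilon(A,B)=-1$ for a gap. A sum
weighted by $\varepsilon$ runs over all cuts and gaps.

For $z\in V^4$, let $I_{12\mid34}(z)$ be $1$ if some cut has $z_1,z_2$ on one
side and $z_3,z_4$ on the other, and $0$ otherwise. Define $I_{13\mid24}$
likewise, and set $a_T:=I_{13\mid24}-I_{12\mid34}$. If $X$ and $Y$ are
jointly distributed random vertices of trees $T_1$ and $T_2$, put
\begin{equation}\label{eq:tau}
 \tau^*(X,Y):=\E\bigl[a_{T_1}(X_1,\dots,X_4)\,a_{T_2}(Y_1,\dots,Y_4)\bigr],
\end{equation}
where the $(X_i,Y_i)$ are independent copies of $(X,Y)$. For real variables
we use the same formula, with $I_{12\mid34}(z)=1$ when
$\max(z_1,z_2)<\min(z_3,z_4)$ or $\max(z_3,z_4)<\min(z_1,z_2)$. This is the
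unnormalised sign covariance of \cite{BD14}. For finitely supported real
variables it agrees with \eqref{eq:tau} on two paths.

A tree separates at most one of the three pairings of four indices.
Averaging over permutations of the indices gives
\begin{equation}\label{eq:same}
 \tau^*=\tfrac23P(\text{the trees separate the same pairing})
 -\tfrac13P(\text{they separate different pairings}).
\end{equation}
Thus $\frac32\tau^*$ is the quartet covariance of \cite{GH} when $X$ and $Y$
are the vertices carrying a uniformly chosen taxon.

For signed measures $\lambda,\mu$ on the vertices of $T_1$, define
\[
 k(\lambda,\mu):=\sum_{\{A,B\}}\varepsilon(A,B)
 \bigl(\lambda(A)\mu(B)-\lambda(B)\mu(A)\bigr)^2 .
\]
This is a quadratic form in each argument. Being built from determinants, it
satisfies
\begin{equation}\label{eq:det}
 k(t_1\lambda+t_2\mu,\ t_3\lambda+t_4\mu)
 =(t_1t_4-t_2t_3)^2\,k(\lambda,\mu)\qquad(t_i\in\mathbb R).
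\end{equation}
We call a signed measure \emph{balanced} if its total mass is zero. Let $p$
be the law of $X$. For a set $C$ of vertices of $T_2$, put
\[
 \lambda_C:=P(X\in\cdot\,,\,Y\in C),\qquad w_C:=\lambda_C-P(Y\in C)\,p .
\]
Then $w_C$ is balanced, and $w_C(A)=\Cov(\one_A(X),\one_C(Y))$.

The first lemma is \cite[Theorem~1]{GH} in the present notation.

\begin{lemma}\label{lem:IE}
Summing over the cuts and gaps of $T_2$, we have
\[
 \tfrac14\tau^*=\sum_{\{C,D\}}\varepsilon(C,D)\,k(\lambda_C,\lambda_D).
\]
\end{lemma}

\begin{proof}
The edges separating $\{z_1,z_2\}$ from $\{z_3,z_4\}$, if there are any, form
a path. The gaps separating these pairs correspond to pairs of consecutive
edges of that path. So $I_{12\mid34}$ is the number of separating cuts minus
the number of separating gaps, and similarly for $I_{13\mid24}$. With
$\chi_{AB}(z,z'):=\one_A(z)\one_B(z')-\one_B(z)\one_A(z')$, this reads
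\[
 a_T(z)=\sum_{\{A,B\}}\varepsilon(A,B)\,\chi_{AB}(z_1,z_4)\,\chi_{AB}(z_3,z_2).
\]
Insert this twice in \eqref{eq:tau}. The observations with indices $1,4$ are
independent of those with indices $3,2$, and
\[
 \E[\chi_{AB}(X_1,X_4)\chi_{CD}(Y_1,Y_4)]
 =2\bigl(\lambda_C(A)\lambda_D(B)-\lambda_C(B)\lambda_D(A)\bigr).\qedhere
\]
\end{proof}

Part (a) of the next lemma is the concavity property. For paths, part (b) is
the one-dimensional energy identity of \cite{BD26}.

\begin{lemma}\label{lem:k}
Let $w$ be balanced, and let $\rho,\rho'$ be probability measures on the
vertices of $T_1$.

\textup{(a)} We have $k(\rho-\rho',w)\le0$ and, for $0\le t\le1$,
\begin{equation}\label{eq:concave}
 k(t\rho+(1-t)\rho',w)
 =t\,k(\rho,w)+(1-t)\,k(\rho',w)-t(1-t)\,k(\rho-\rho',w).
\end{equation}
In particular, $k(\cdot,w)$ is concave on probability measures.

\textup{(b)} We have $k(\rho,w)\ge0$. More precisely,
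\begin{align*}
 k(\rho,w)={}&\sum_v\rho(\{v\})\sum_{A\text{ at }v}w(A)^2
 +\sum_{\text{gaps }\{A,B\}}\rho(A)\rho(B)\bigl(w(A)+w(B)\bigr)^2\\
 &+\sum_{\text{gaps }\{A,B\}}\bigl(1-\rho(A)-\rho(B)\bigr)
 \bigl(\rho(B)w(A)^2+\rho(A)w(B)^2\bigr).
\end{align*}
\end{lemma}

\begin{proof}
If both arguments of $k$ are balanced, the determinant of every cut vanishes
and only the nonpositive gap terms remain. Identity \eqref{eq:concave} holds
for any quadratic form. This proves (a).

In $k(\rho,w)$, the cut $\{A,A^c\}$ contributes
\[
 w(A)^2=(1-\rho(A))\,w(A)^2+(1-\rho(A^c))\,w(A^c)^2 .
\]
For a branch $A$ at $v$, the weight $1-\rho(A)$ is the sum of $\rho(\{v\})$
and the masses $\rho(B)$ of the other branches at $v$. The shares
$\rho(\{v\})$ give the first sum in (b). Assign each share $\rho(B)$ to the
gap $\{A,B\}$. With $a=\rho(A)$, $b=\rho(B)$, $x=w(A)$ and $y=w(B)$, that gap
then contributes
\[
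 bx^2+ay^2-(bx-ay)^2=ab(x+y)^2+(1-a-b)(bx^2+ay^2).\qedhere
\]
\end{proof}

\section{Concavity identity and sharp coefficient bound}
\label{sec:identity}

For a gap $\{C,D\}$ of $T_2$, write $c=P(Y\in C)$ and $d=P(Y\in D)$, and put
\[
 \Theta(C,D):=d\,k(p,w_C)+c\,k(p,w_D)-k(\lambda_C,\lambda_D).
\]
This vanishes if $cd=0$. If $cd>0$, set
\[
 s:=c+d,\qquad q:=1-s,\qquad u:=\frac{d\,w_C-c\,w_D}{s},\qquad h:=w_C+w_D .
\]
Let $\bar\rho$ be the law of $X$ given $Y\in C\cup D$, and let $\rho$ be its
law given $Y\notin C\cup D$. When $q=0$, take $\rho=p$.

\begin{theorem}\label{thm:identity}
For random vertices $X,Y$ of any two finite trees,
\begin{equation}\label{eq:identity}
 \tfrac14\tau^*=\sum_yP(Y=y)\sum_{C\text{ at }y}k(p,w_C)
 +\sum_{\text{gaps }\{C,D\}}\Theta(C,D).
\end{equation}
For every gap with $cd>0$,
\begin{equation}\label{eq:Theta}
 \Theta(C,D)=qs\,k(\rho,u)+\frac{cd}{s}\,k(p,h)
 +qs^2\bigl(-k(\rho-\bar\rho,u)\bigr),
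\end{equation}
and each of these three terms is nonnegative.
\end{theorem}

\begin{proof}
For a cut, $\lambda_C+\lambda_{C^c}=p$, so \eqref{eq:det} gives
$k(\lambda_C,\lambda_{C^c})=k(p,w_C)=k(p,w_{C^c})$. Divide this term of
Lemma~\ref{lem:IE} between $C$ and $C^c$, with weights $1-P(Y\in C)$ and
$1-P(Y\in C^c)$. For a branch $C$ at $y$, the weight $1-P(Y\in C)$ is the sum
of $P(Y=y)$ and the probabilities of the other branches at $y$. Collecting
terms gives \eqref{eq:identity}.

Since $k(p,\cdot)$ is a quadratic form,
\begin{equation}\label{eq:parallel}
 d\,k(p,w_C)+c\,k(p,w_D)=s\,k(p,u)+\frac{cd}{s}\,k(p,h).
\end{equation}
Next, $\bar\rho=(\lambda_C+\lambda_D)/s$ and $u=(d\lambda_C-c\lambda_D)/s$.
Hence $k(\lambda_C,\lambda_D)=s^2k(\bar\rho,u)$ by \eqref{eq:det}. Finally,
$p=s\bar\rho+q\rho$, so \eqref{eq:concave} gives
\[
 s\,k(p,u)-s^2k(\bar\rho,u)=qs\,k(\rho,u)-qs^2k(\rho-\bar\rho,u).
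\]
These three identities prove \eqref{eq:Theta}. The signs follow from
Lemma~\ref{lem:k}, because $u$ and $h$ are balanced.
\end{proof}

Retaining only the first sums in \eqref{eq:identity} and in
Lemma~\ref{lem:k}(b) doubles the constant in the coefficient bound of
\cite{GH}.

\begin{corollary}\label{cor:coefficient}
For random vertices $X,Y$ of any two finite trees,
\[
 \tau^*\ge4\sum_{x,y}P(X=x)P(Y=y)\sum_{A\text{ at }x}\ \sum_{C\text{ at }y}
 \Cov\bigl(\one_A(X),\one_C(Y)\bigr)^2 .
\]
Equality holds when each tree is a single edge, since there are then no gaps.
\end{corollary}

For the statistical application we specialise $T_2$ to a path. The second
inequality below uses the remainder $\Theta$ to replace the marginal law of
$X$ by its conditional laws. It is the source of the bounds for $\cH$.

\begin{lemma}\label{lem:path}
Let $T_2$ be the path $1,\dots,n$, and assume $q_j:=P(Y=j)>0$ for all $j$.
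Let $\rho_j$ be the law of $X$ given $Y=j$, and put $f_j:=w_{\{1,\dots,j\}}$,
so that $f_0=f_n=0$. Then
\begin{align}
 \tfrac14\tau^*&\ge\sum_{j=1}^nq_j\bigl[k(p,f_j)+k(p,f_{j-1})\bigr],
 \label{eq:pathB}\\
 \tfrac14\tau^*&\ge\sum_{j=1}^nq_j\bigl[k(\rho_j,f_j)+k(p,f_{j-1})\bigr].
 \label{eq:pathH}
\end{align}
\end{lemma}

\begin{proof}
The sets $C=\{i:i<j\}$ and $D=\{i:i>j\}$ have $w_C=f_{j-1}$ and $w_D=-f_j$.
Put $\Theta_j=\Theta(C,D)$ for $1<j<n$, and $\Theta_1=\Theta_n=0$. Then
\eqref{eq:identity} says that $\frac14\tau^*$ is the right side of
\eqref{eq:pathB} plus $\sum_j\Theta_j$. This proves \eqref{eq:pathB}.

Fix $j$, and write $q=q_j$, $\rho=\rho_j$, $f=f_j$, $g=f_{j-1}$, $c=P(Y<j)$
and $d=P(Y>j)$. By Lemma~\ref{lem:k}(b), $\|w\|:=k(\rho,w)^{1/2}$ is a
seminorm on balanced measures. For \eqref{eq:pathH} it suffices to show that
\begin{equation}\label{eq:local}
 q\,k(p,f)+\Theta_j\ge q\|f\|^2 .
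\end{equation}
This is trivial for $j=n$, so let $j<n$. The law of $X$ given $Y\le j$ is
$\sigma=p+f/(c+q)$. It is a mixture of probability measures in which $\rho$
has weight $q/(c+q)$. By \eqref{eq:det}, concavity and nonnegativity,
\begin{equation}\label{eq:first-half}
 k(p,f)=k(\sigma,f)\ge\frac{q}{c+q}\|f\|^2 .
\end{equation}
For $j=1$ we have $c=0$, and \eqref{eq:local} follows.

Let $1<j<n$. Here $h=g-f=q(p-\rho)$, so $k(p,h)=\|h\|^2$ by \eqref{eq:det}.
Identity \eqref{eq:parallel}, with $\rho$ in place of $p$, gives
$s\|u\|^2=d\|g\|^2+c\|f\|^2-\frac{cd}s\|h\|^2$. Therefore \eqref{eq:Theta}
yields
\[
 \Theta_j\ge qs\|u\|^2+\frac{cd}{s}\|h\|^2
 =qc\|f\|^2+d\bigl(q\|g\|^2+c\|h\|^2\bigr).
\]
Since $\|f\|\le\|g\|+\|h\|$, the Cauchy--Schwarz inequality bounds the last
bracket below by $\frac{cq}{c+q}\|f\|^2$. As $c+q+d=1$, we obtain
$\Theta_j\ge\frac{qc}{c+q}\|f\|^2$. Adding $q$ times \eqref{eq:first-half}
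proves \eqref{eq:local}.
\end{proof}

We close the section with the phylogenetic application. A binary phylogenetic
tree on $n$ taxa has its leaves labelled bijectively by the taxa, and all its
other vertices have degree $3$. The quartet distance $d_Q$ of two such trees
is the number of four-sets of taxa on which they separate different pairings.
We use Roth's theorem~\cite{Roth}: there is a constant $c_0>0$ such that, for
any $n\ge2$ points in $[0,1)^2$, the number $N(t_1,t_2)$ of points in
$[0,t_1)\times[0,t_2)$ satisfies
\[
 \int_0^1\!\!\int_0^1\bigl(N(t_1,t_2)-nt_1t_2\bigr)^2\,dt_1\,dt_2\ge c_0^2\log n .
\]
The idea of ordering the leaves by a random planar embedding is taken from
Pachter~\cite{Pachter}.

\begin{corollary}\label{cor:quartet}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$, any
two binary phylogenetic trees on the same $n$ taxa satisfy
\[
 d_Q\le\frac23\binom n4+\binom n3-\gamma n^2\log n .
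\]
\end{corollary}

\begin{proof}
Let $X$ and $Y$ be the leaves carrying a uniformly chosen taxon. Both trees
separate the same pairing on the $6\binom n2+36\binom n3$ ordered quadruples
of taxa with multiplicities $2+2$ or $2+1+1$. They separate none if a taxon
occurs three or more times. Hence \eqref{eq:same} gives, as in \cite{GH},
\begin{equation}\label{eq:dQ}
 d_Q=\frac23\binom n4+\binom n3+\frac16\binom n2-\frac{n^4}{24}\tau^* .
\end{equation}

For either tree $T$, consider the following weighted family of sets. Each
single leaf has weight $\omega=1/n$. Each branch at an inner vertex has as
its weight $\omega$ the product of the probabilities of the other two
branches there. A set arising in both ways is listed twice. For a balanced
measure $w$ on the leaves, put $\mathcal E_T(w):=\sum_A\omega(A)w(A)^2$.

The three branches at an inner vertex have $w$-masses summing to zero. So the
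first two sums in Lemma~\ref{lem:k}(b) give
$k(p,w)\ge\mathcal E_{T_1}(w)$. In the same way, \eqref{eq:identity} and the
bound $\Theta(C,D)\ge cd\,k(p,w_C+w_D)$ from \eqref{eq:Theta} give
$\frac14\tau^*\ge\sum_C\omega(C)k(p,w_C)$. Writing $\nu$ for the joint law of
$(X,Y)$ minus the product of its margins, we obtain
\begin{equation}\label{eq:tensor}
 \tfrac14\tau^*\ge\sum_{A,C}\omega(A)\,\omega(C)\,\nu(A\times C)^2 .
\end{equation}

Choose a cyclic order of the branches at each inner vertex of $T$,
independently and uniformly. The resulting planar embedding orders the leaves
cyclically. Choose independent uniform leaves $x,y$, and let $J$ be the arc
from $x$ up to but excluding $y$, with $J=\varnothing$ if $x=y$. Given
$x\ne y$, the remaining leaves are partitioned by the side branches hanging
off the path from $x$ to $y$. The arc $J$ consists of $x$ and the leaves of
some of these branches, each branch being included independently with
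probability $1/2$. Since $w$ is balanced,
\[
 \E[w(J)^2\mid x,y]=\tfrac14\bigl(w(\{x\})-w(\{y\})\bigr)^2
 +\tfrac14\sum_{\text{side branches }A}w(A)^2 .
\]
A branch $A$ at an inner vertex is a side branch with probability
$2\omega(A)$. Thus $\E\,w(J)^2=\frac12\mathcal E_T(w)$. Take independent arcs
$J_1,J_2$ in the two trees and apply this in each coordinate of
\eqref{eq:tensor}. The result is $\tau^*\ge16\,\E\,\nu(J_1\times J_2)^2$.

Condition on both embeddings and both starting leaves. The taxa now carry two
rankings $r_1,r_2$ with values in $\{0,\dots,n-1\}$. The arc $J_i$ consists
of the taxa with $r_i<\lfloor nt_i\rfloor$, where $t_1,t_2$ are independent
and uniform on $[0,1)$. For the $n$ points $(r_1/n,r_2/n)$, both
$N(t_1,t_2)-|J_1\cap J_2|$ and $nt_1t_2-|J_1||J_2|/n$ lie in $[0,2]$. Hence
$n\,\nu(J_1\times J_2)$ differs from $N(t_1,t_2)-nt_1t_2$ by at most $2$.
For large $n$, Roth's theorem gives
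$\tau^*\ge16n^{-2}(c_0\sqrt{\log n}-2)^2$. Substitute this in \eqref{eq:dQ}.
\end{proof}

It is noted in \cite{GH} that the balanced trees of Chor, Erd\H os, and
Komornik~\cite{CEK}, defined when $n$ is a power of $2$, come within
$O(n^2\log n)$ of $\frac23\binom n4+\binom n3$. For these $n$ the maximum
quartet distance is therefore $\frac23\binom n4+\binom n3$ minus a quantity
of exact order $n^2\log n$.

\section{Statistical consequences and optimal constants}
\label{sec:statistics}

\subsection{Lower bounds for arbitrary real laws}

\begin{theorem}\label{thm:main}
Let $(X,Y)$ be any real random vector.

\textup{(a)} We have $\tau^*\ge4\cB_\Sigma$, and hence $\tau^*\ge4\cB$. The
equality $\tau^*=4\cB_\Sigma$ holds if and only if $X$ and $Y$ are
independent or each is concentrated on at most two points.

\textup{(b)} We have $\tau^*\ge4\cH$ and $\tau^*\ge2\cH_\Sigma+2\cB_\Sigma$.

\textup{(c)} If $F$ or $G$ is continuous, then $\tau^*\ge12\max(\cH,\cB)$.
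\end{theorem}

\begin{proof}
We use the quantisation of \cite{GH}, one coordinate at a time. Divide the
line at the multiples of $2^{-m}$ in $[-m,m]$, into cells that are open on
the left and closed on the right. Let $l_m(x)<x\le r_m(x)$ be the endpoints,
possibly infinite, of the cell containing $x$. Both converge to $x$. Put
$X^{(m)}=r_m(X)$ and $Y^{(n)}=r_n(Y)$. The order relations among four fixed
reals, including ties, are preserved by $r_m$ for all large $m$. Bounded
convergence therefore gives
\[
 \lim_{m\to\infty}\tau^*(X^{(m)},Y^{(n)})=\tau^*(X,Y^{(n)}),\qquad
 \lim_{n\to\infty}\tau^*(X,Y^{(n)})=\tau^*(X,Y).
\]

Let $\rho$ be a probability measure on $\mathbb R$, and let $w$ be a finite
balanced signed measure with distribution function $W(x)=w((-\infty,x])$.
Define
\[
 \Lambda(\rho,w):=\int\Bigl[\bigl(1+\rho((-\infty,x))\bigr)W(x)^2
 +\bigl(1+\rho((x,\infty))\bigr)W(x-)^2\Bigr]\,d\rho(x).
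\]
Let $\rho^{(m)},w^{(m)}$ be the images of $\rho,w$ on the path of cells. The
first and third sums in Lemma~\ref{lem:k}(b) show that
$k(\rho^{(m)},w^{(m)})$ is at least
\[
 \int\Bigl[\bigl(1+\rho((-\infty,l_m(x)])\bigr)W(r_m(x))^2
 +\bigl(1+\rho((r_m(x),\infty))\bigr)W(l_m(x))^2\Bigr]\,d\rho(x).
\]
By bounded convergence,
\begin{equation}\label{eq:liminf}
 \liminf_{m\to\infty}k(\rho^{(m)},w^{(m)})\ge\Lambda(\rho,w).
\end{equation}
We also note that
\begin{equation}\label{eq:three}
 \Lambda(\rho,w)=3\int W^2\,d\rho
 \qquad\text{if $\rho$ and $w$ have no atoms.}
\end{equation}

Let $p$ be the law of $X$. Let $w_y$ and $w_{y-}$ be the balanced measures
with distribution functions $\Delta(\cdot,y)$ and $\Delta(\cdot,y-)$, and set
$w_{\pm\infty}=0$. Fix $n$. List the cells of positive $Y$-probability in
increasing order, and let the $j$th have probability $q_j$ and upper endpoint
$y_j$. Let $\rho_j$ be the law of $X$ given that $Y$ lies in this cell. Apply
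Lemma~\ref{lem:path} to $(X^{(m)},Y^{(n)})$ and let $m\to\infty$. The sums
over $j$ are finite, so \eqref{eq:liminf} gives
\begin{align}
 \tfrac14\tau^*(X,Y^{(n)})&\ge
 \E\,\Lambda(p,w_{r_n(Y)})+\E\,\Lambda(p,w_{l_n(Y)}),\label{eq:semiB}\\
 \tfrac14\tau^*(X,Y^{(n)})&\ge
 \sum_jq_j\Lambda(\rho_j,w_{y_j})+\E\,\Lambda(p,w_{l_n(Y)}).\label{eq:semiH}
\end{align}
As $n\to\infty$, we have $w_{r_n(y)}\to w_y$ and $w_{l_n(y)}\to w_{y-}$ in
total variation. Thus \eqref{eq:semiB} becomes
\begin{equation}\label{eq:master}
 \tfrac14\tau^*\ge\int\bigl[\Lambda(p,w_y)+\Lambda(p,w_{y-})\bigr]\,dG(y).
\end{equation}
Both weights in $\Lambda$ are at least $1$, so the right side is at least
$\cB_\Sigma$. This is the inequality in (a).

For the same reason, the sum over $j$ in \eqref{eq:semiH} is at least
$\E[\Delta(X,r_n(Y))^2+\Delta(X-,r_n(Y))^2]$. In the limit,
\[
 \tfrac14\tau^*\ge\E\bigl[\Delta(X,Y)^2+\Delta(X-,Y)^2\bigr]
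 +\iint\bigl[\Delta(x,y-)^2+\Delta(x-,y-)^2\bigr]\,dF(x)\,dG(y).
\]
In particular, $\tau^*\ge4\cH$. Replacing $Y$ by $-Y$ preserves $\tau^*$ and
interchanges the two one-sided limits in the second coordinate. Averaging the
two resulting inequalities completes (b).

All three functionals are symmetric in $X$ and $Y$, so in (c) we may assume
that $F$ is continuous. Then $p$, $\rho_j$ and $w_y$ have no atoms. By
\eqref{eq:three}, inequality \eqref{eq:master} gives $\frac14\tau^*\ge3\cB$.
The sum over $j$ in \eqref{eq:semiH} equals $3\,\E\,\Delta(X,r_n(Y))^2$, which
tends to $3\cH$. This proves (c).

It remains to treat equality in (a). Under independence, $\Delta=0$ and the
expectation \eqref{eq:tau} factors into two zero means. For two-valued
variables, equality holds by Corollary~\ref{cor:coefficient}. Now suppose
that $\Delta(x_0,y_0)\ne0$ and, by symmetry, that $X$ is not concentrated on
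two points. Then $F(x_0)$ and $G(y_0)$ lie in $(0,1)$. For $\eta>0$ put
\begin{gather*}
 U_-:=\{x\le x_0:P(x<X\le x_0)<\eta\},\qquad
 U_+:=\{x>x_0:P(x_0<X<x)<\eta\},\\
 U:=\{y\le y_0:P(y<Y\le y_0)<\eta\}.
\end{gather*}
The sets $U_\pm$ have positive $F$-measure, and $U$ has positive $G$-measure.
Moving one argument of $\Delta$ changes its value by at most the marginal
probability of the interval crossed. So if $2\eta<|\Delta(x_0,y_0)|$, then
$\Delta(x,y)\ne0$ on $U_-\times U$ and $\Delta(x-,y)\ne0$ on $U_+\times U$.

The restriction of $p$ to at least one of $(-\infty,x_0]$ and $(x_0,\infty)$
is not a single atom. In the first case, $F(x-)>0$ on $U_-$ for small $\eta$,
since otherwise one atom would carry all but $\eta$ of the mass of that
half-line. In the second case, likewise, $1-F(x)>0$ on $U_+$ for small
$\eta$. Either way,
\[
 \iint\bigl[F(x-)\Delta(x,y)^2+(1-F(x))\Delta(x-,y)^2\bigr]\,dF(x)\,dG(y)>0 .
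\]
The right side of \eqref{eq:master} exceeds $\cB_\Sigma$ by at least this
amount, so $\tau^*>4\cB_\Sigma$.
\end{proof}

The set $U_-\times U$ also shows that $\cB>0$ for every dependent law, so the
proof recovers the characterisation of independence by $\tau^*=0$.

\subsection{Optimality of the constants}

To treat continuous margins we need laws for which $\cH$ is much larger than
$\cB$. We use a Riesz product whose frequencies lie on a hyperbola, a device
familiar in discrepancy theory from the work of Hal\'asz~\cite{Halasz}.

\begin{proposition}\label{prop:riesz}
The ratio $\cH/\cB$ is unbounded over dependent laws on $[0,1]^2$ with
uniform margins and a smooth density.
\end{proposition}

\begin{proof}
Fix an integer $N\ge3$ and put $L=16\cdot3^N$. For $1\le j\le N$, let
$\theta_j=2\pi(L^jx-L^{N+1-j}y)$, and define
\[
 \varphi(x,y):=\prod_{j=1}^N(1+\sin\theta_j)\ge0,\qquad
 S(x,y):=\sum_{j=1}^N\sin\theta_j .
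\]
Expanding the product gives
\[
 \varphi=\sum_{e\in\{-1,0,1\}^N}\gamma_e\exp\bigl(2\pi i(A_ex-B_ey)\bigr),
 \qquad A_e=\sum_je_jL^j,\quad B_e=\sum_je_jL^{N+1-j},
\]
with $\gamma_0=1$ and $|\gamma_e|\le1$. The integers $A_e$ are distinct. If
the first and last nonzero entries of $e$ have indices $j$ and $l$, then
$|A_e|\ge L^l/2$ and $|B_e|\ge L^{N+1-j}/2$. In particular, $A_eB_e\ne0$ for
$e\ne0$. Hence $\varphi$ is a probability density with uniform margins.

We compute $\Delta$ by integrating $\varphi-1$ over $[0,x]\times[0,y]$. The
terms with exactly one nonzero entry sum to $S$. Each of the fewer than $3^N$
remaining terms has $|A_eB_e|\ge L^{N+2}/4$, so its integral has modulus at
most $4/(\pi^2L^{N+2})$. With $M:=4\pi^2L^{N+1}$, and using $S(0,0)=0$, we
get
\[
 M\Delta(x,y)=S(x,y)-S(x,0)-S(0,y)+\xi(x,y),\qquad
 |\xi|\le16\cdot3^N/L=1 .
\]
Each of the three $S$-terms has norm $\sqrt{N/2}$ in $L^2([0,1]^2)$. Thus
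$M\sqrt{\cB}\le3\sqrt{N/2}+1$.

If $(X,Y)$ has density $\varphi$, then $\E S(X,0)=\E S(0,Y)=0$ because the
margins are uniform. By orthogonality,
$\E S(X,Y)=\iint S\varphi=\iint S^2=N/2$. Therefore
$M\sqrt{\cH}\ge M\,\E\,\Delta(X,Y)\ge N/2-1$. Let $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $\alpha,\beta\ge0$. The inequality $\tau^*\ge\alpha\cH+\beta\cB$ holds

\textup{(a)} for all real bivariate laws if and only if $\alpha+\beta\le4$;

\textup{(b)} for all laws with at least one continuous margin if and only if
$\alpha+\beta\le12$;

\textup{(c)} for all laws with two continuous margins if and only if
$\alpha\le12$ and $\beta\le24$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main} in (a) and (b), and from
\eqref{eq:classical} in (c).

For necessity in (a) and (b), let $Z$ be uniform on $[0,1]$, let $0<t<1$, and
put $X=\one\{Z>t\}$ and $\delta=t(1-t)$. Take either $Y=X$ or $Y=Z$. The four
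$X$-values separate a pairing exactly when two of them are zero, which has
probability $6\delta^2$. The $Y$-values then separate the same pairing. By
\eqref{eq:same}, $\tau^*=4\delta^2$ in both cases.

If $Y=X$, then $\cH=t\delta^2$ and $\cB=t^2\delta^2$. Letting $t\to1$ forces
$\alpha+\beta\le4$. If $Y=Z$, then $\Delta(0,y)=\min(t,y)-ty$ and
$\Delta(1,y)=0$ for $0\le y\le1$, so
\[
 \cH=\int_0^t\Delta(0,y)^2\,dy=\frac{t\delta^2}3,\qquad
 \cB=t\int_0^1\Delta(0,y)^2\,dy=\frac{t\delta^2}3 .
\]
Letting $t\to1$ forces $\alpha+\beta\le12$.

In (c), identity \eqref{eq:classical} turns the inequality into
$(12-\alpha)\cH+(24-\beta)\cB\ge0$. Proposition~\ref{prop:riesz} forces
$\alpha\le12$. Yanagimoto~\cite{Yanagimoto} constructed a dependent law with
uniform margins and $\cH=0$; see also \cite[Section~4]{EvenZohar}. This law
has $\cB>0$, which forces $\beta\le24$.
\end{proof}

\section{Discussion}

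Theorems~\ref{thm:main} and~\ref{thm:optimal} settle the comparison of
$\tau^*$ from below with nonnegative linear combinations of $\cH$ and $\cB$.
The best constant for $\cB$ is $4$, $12$ or $24$, according as neither, one
or both of the margins are assumed continuous. There is no comparison in the
other direction. By \eqref{eq:classical} and Proposition~\ref{prop:riesz},
$\tau^*/\cB$ is unbounded even for smooth copula densities. All of these
statements concern population quantities.

Two side questions are not resolved here. The best constant for $\cB_\Sigma$
is $4$, but for $\cH_\Sigma$ alone our results only place it between $2$ and
$3$. The upper value comes from Theorem~\ref{thm:optimal}(c), since
$\cH_\Sigma=4\cH$ for continuous margins. For the quartet distance, the
coefficient of $n^2\log n$ is undetermined, and the matching construction
that we cite covers only powers of $2$.

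\end{document}
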